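\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\UH}{{\mathbb H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vphi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of domains and even singular integrals]{Regularity of planar domains in terms of an arbitrary even singular integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

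\begin{abstract}
Let $T\neq0$ be a singular integral in the plane with a smooth, even, homogeneous kernel $K$, and let $\Omega$ be a Lipschitz domain with outward unit normal $N$. For $0<\alpha\leq1$ and $\alpha p>1$ we determine when
$$T\chi_\Omega\in W^{\alpha,p}(\Omega)\quad\Longleftrightarrow\quad N\in B_{p,p}^{\alpha-1/p}(\partial\Omega).$$
If $\alpha p<2$, this is always true. If $\alpha p\geq2$, it is true for all domains with Lipschitz constant $\delta$ if and only if $\delta<\cot(\theta/2)$, where $\theta$ is the largest aperture of a sector on which $K$ vanishes. The main step is to classify the domains above Lipschitz graphs on which $T\chi_\Omega$ is constant: they are half planes and certain sectors and hyperbolic regions. For real analytic kernels we can treat all quasidisks. In particular, any one such kernel characterizes the rectifiable quasicircles and the Weil--Petersson quasicircles.
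\end{abstract}

\maketitle

\section{Introduction}

In this paper we find out which even singular integrals in the plane recognize the smoothness of a domain $\Omega$ from the smoothness, inside $\Omega$, of the transform of $\chi_\Omega$. This is a one-sided free boundary problem which, for a general kernel, has no differential equation behind it.

By an \emph{even kernel} we mean a real or complex function $K\in\CC^\infty(\C\setminus\{0\})$, not identically zero, which is even, homogeneous of degree $-2$, and has mean zero on the unit circle. We set
$$Tf(z)=\lim_{\ve\to0}\int_{|z-w|>\ve}K(z-w)f(w)\,dm(w).$$
The choice $K(z)=-1/(\pi z^2)$ gives the Beurling transform. A bounded domain $\Omega$ is called $(\delta,R)$-Lipschitz if, in each disc of radius $R$ centered on $\partial\Omega$, it coincides up to a rotation with the region above the graph of a $\delta$-Lipschitz function. Its outward unit normal is denoted by $N$.

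Let $0<\alpha\leq1$, $1<p<\infty$ and $\alpha p>1$. For the Beurling transform, Cruz and Tolsa \cite{CT} proved that $N\in B^{\alpha-1/p}_{p,p}(\partial\Omega)$ implies $T\chi_\Omega\in W^{\alpha,p}(\Omega)$, and Tolsa \cite{To} proved the converse when $\delta$ is small. Results in the first direction are known for general even kernels in H\"older spaces \cite{MOV}, and for the Beurling transform and its iterates in spaces of higher order \cite{Pr}. As far as we know, the converse has not been studied for general kernels.

Our main result settles the question for every kernel and gives the exact amount of flatness that is needed. Let $\theta_K\in[0,\pi)$ be the largest aperture of an open sector with vertex $0$ on which $K$ vanishes. If there is no such sector, we set $\theta_K=0$ and $\cot(\theta_K/2)=\infty$.

\begin{theorem}\label{teolip}
Let $K$ be an even kernel, and let $0<\alpha\leq1$ and $1<p<\infty$ satisfy $\alpha p>1$.
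\begin{itemize}
\item[(a)] If $\alpha p<2$ or $\delta<\cot(\theta_K/2)$, then every $(\delta,R)$-Lipschitz domain satisfies
\begin{equation}\label{eqmain}
\|N\|_{\dot B^{\alpha-1/p}_{p,p}(\partial\Omega)}\approx\|T\chi_\Omega\|_{\dot W^{\alpha,p}(\Omega)}+\diam(\Omega)^{2/p-\alpha},
\end{equation}
with constants depending on $K,\alpha,p,\delta$ and $\diam(\Omega)/R$.
\item[(b)] If $\alpha p\geq2$ and $\delta\geq\cot(\theta_K/2)$, then for some $R$ there is a $(\delta,R)$-Lipschitz domain with $T\chi_\Omega\in W^{\alpha,p}(\Omega)$ and $N\notin B^{\alpha-1/p}_{p,p}(\partial\Omega)$.
\end{itemize}
\end{theorem}

Neither side of \eqref{eqmain} is assumed to be finite. Observe that (a) covers all $\CC^1$ domains for every kernel, and all Lipschitz domains if $K$ vanishes on no open set.

When $K$ is real analytic away from $0$, the boundary need not even be assumed rectifiable. By a quasidisk we mean the image of a disc under a quasiconformal map of $\C$.

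\begin{theorem}\label{teoqd}
Let $K$ be a real analytic even kernel and let $\Omega$ be a quasidisk.
\begin{itemize}
\item[(a)] $\partial\Omega$ is rectifiable if and only if $T\chi_\Omega\in W^{1/2,2}(\Omega)$. Moreover,
$$\HH^1(\partial\Omega)\approx\diam(\Omega)+\int_\Omega|\nabla T\chi_\Omega(z)|^2\dist(z,\partial\Omega)\,dm(z),$$
with constants depending only on $K$ and on the dilatation of $\Omega$.
\item[(b)] $\partial\Omega$ is a Weil--Petersson curve if and only if $T\chi_\Omega\in W^{1,2}(\Omega)$.
\item[(c)] Let $\alpha,p$ be as in Theorem \ref{teolip}. If $\partial\Omega$ is a chord arc curve, then \eqref{eqmain} holds. If $\alpha p>2$ and $T\chi_\Omega\in W^{\alpha,p}(\Omega)$, then the quasidisk $\Omega$ is a $\CC^1$ domain.
\end{itemize}
\end{theorem}

Theorems that recover geometry from a single singular integral usually concern the Cauchy or Riesz kernels; see \cite{DS}, \cite{MMV} and, for quasicircles, \cite{JW}. In Theorem \ref{teoqd} any analytic even kernel will do.

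The interest in $T\chi_\Omega$ comes from a $T1$ theorem that Cruz, Mateu and Orobitg \cite{CMO} found in their work on the Beltrami equation. We quote the version for Lipschitz domains.

\begin{theorem*}[\cite{PT} for $\alpha=1$, \cite{PS} for $\alpha<1$]
Let $\Omega$ be a Lipschitz domain, $0<\alpha\leq1$ and $2/\alpha<p<\infty$. The operator $f\mapsto T(\chi_\Omega f)|_\Omega$ is bounded in $W^{\alpha,p}(\Omega)$ exactly when $T\chi_\Omega\in W^{\alpha,p}(\Omega)$.
\end{theorem*}

\begin{coro}\label{coro}
Let $0<\alpha\leq1$ and $2/\alpha<p<\infty$. For an even kernel $K$, the following are equivalent:
\begin{itemize}
\item[(i)] $K$ vanishes on no open set.
\item[(ii)] The Lipschitz domains for which $T$ is bounded in $W^{\alpha,p}(\Omega)$ are exactly those with $N\in B^{\alpha-1/p}_{p,p}(\partial\Omega)$.
\end{itemize}
If $K$ is real analytic, then $T$ is bounded in $W^{\alpha,p}(\Omega)$ for no other quasidisk.
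\end{coro}

We will reduce Theorem \ref{teolip} to a statement about special Lipschitz domains
\begin{equation}\label{eqspec}
\Omega=\{(x,y):y>A(x)\},
\end{equation}
where $A:\R\to\R$ is any Lipschitz function. For such domains $T\chi_\Omega$ is defined modulo constants.

\begin{theorem}\label{teoglob}
Let $K$ be an even kernel and let $\Omega$ be as in \eqref{eqspec}. Then $T\chi_\Omega$ is constant in $\Omega$ if and only if either $A$ is affine or, after a translation of $\Omega$,
\begin{equation}\label{eqhyp}
A(x)=\mu x+\sqrt{\tau^2x^2+h^2}\qquad(\mu\in\R,\ \tau>0,\ h\geq0)
\end{equation}
and $K$ vanishes on the sector $\{y>\mu x+\tau|x|\}$.
\end{theorem}

The ``if'' part is a variant of Newton's argument for elliptic shells, which Arnold extended to hyperbolic hypersurfaces (see \cite{KL}). For the Beurling transform, the ``only if'' part is contained in the work of Sakai \cite{Sa} and of Caffarelli, Karp and Shahgholian \cite{CKS}. In that case one is dealing with the no-sign obstacle problem for the Laplacian, which has a well developed regularity theory (see also \cite{ALS}). That theory rests on the maximum principle and on monotonicity formulas, and neither is available here.

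Instead, we fix the domain and vary the kernel. We encode $K$ by a function $\Lambda$ of the slope $t=y/x$, and show that the class of kernels for which $T\chi_\Omega$ is constant is stable under certain difference quotients in $t$. These act like a backward shift. As in the theorem of Douglas, Shapiro and Shields on its noncyclic vectors \cite{DSS}, this leads to a continuation $M$ of $\Lambda$ to complex slopes. A quantitative estimate for the Cauchy integral shows that $M$ has no poles and grows at most polynomially. The geometry of the graph in each real direction then allows us to reflect $M$ across the real axis, and so $M$ is constant. To pass from Theorem \ref{teoglob} to estimates we use Jones' $\beta$ coefficients \cite{Jo} and a blow-up argument in the spirit of Simon \cite{Si}.

The paper is arranged as follows. Section \ref{sec2} fixes the notation and Section \ref{sec3} collects auxiliary estimates. Theorem \ref{teoglob} is proved in Section \ref{sec4}, and Theorem \ref{teolip} in Section \ref{sec5}. Section \ref{sec6} deals with quasidisks and with Corollary \ref{coro}.

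\section{Preliminaries}\label{sec2}

\subsection{Basic notation}
We write $X\lesssim Y$ if $X\leq CY$, and $X\approx Y$ if also $Y\lesssim X$. Area is denoted by $m$ and the upper half plane by $\UH$. Given a domain $\Omega$, we put $\Gamma=\partial\Omega$ and $d(z)=\dist(z,\Gamma)$. A \emph{boundary disc} is an open disc $Q=B(\xi_Q,r_Q)$ with $\xi_Q\in\Gamma$.

\subsection{Admissible domains and dyadic discs}\label{subadm}
Our statements are invariant under dilations. So we call $\Omega$ \emph{admissible} if it is a Lipschitz domain or a quasidisk and $\diam(\Omega)=1$. Its \emph{character} is the pair $(\delta,R)$ or the dilatation, respectively. The following facts are standard, with constants depending on the character (see \cite{GH} for quasidisks).
\begin{itemize}
\item[(P1)] $\Omega$ is a uniform domain.
\item[(P2)] Each boundary disc $Q$ with $r_Q\leq1$ contains discs of radius $\approx r_Q$ in $\Omega$ and in $\Omega^c$.
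\item[(P3)] $\Gamma$ is porous. Hence, for some $s<2$, an $r$-separated subset of $\Gamma$ lying in a disc of radius $\rho\geq r$ has at most $C(\rho/r)^s$ points.
\end{itemize}

For $k\in\Z$, let $\DD_k$ consist of the discs $B(\xi,2^{-k})$ with $\xi$ in a fixed maximal $2^{-k-1}$-separated subset of $\Gamma$. We call these discs dyadic, and put $\DD=\bigcup_{k\geq0}\DD_k$. Every boundary disc $Q$ lies in a dyadic disc of radius at most $4r_Q$.

Take a sequence of admissible domains with the same character, and boundary discs $Q_n$ for them with radii tending to $0$. Translate and dilate so that $Q_n$ becomes $B(0,1)$. A subsequence of the resulting domains $\Omega_n$ converges to a \emph{limit domain} $\Omega_\infty$, in the sense that compact subsets of $\Omega_\infty$ lie eventually in $\Omega_n$, and compact subsets of its exterior lie eventually in $\Omega_n^c$. In the Lipschitz case, $\Omega_\infty$ is a rotation of a domain \eqref{eqspec} with $\|A'\|_\infty\leq\delta$, by the Arzel\`a--Ascoli theorem. In the other case it is an \emph{unbounded quasidisk}, that is, the image of $\UH$ under a quasiconformal map of $\C$, by the compactness of normalized quasiconformal maps. In both cases $m(\partial\Omega_\infty)=0$.

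\subsection{Sobolev and Besov spaces}
We use the seminorms of \cite{To}. Thus $\|f\|_{\dot W^{1,p}(\Omega)}=\|\nabla f\|_{L^p(\Omega)}$ and, for $0<\alpha<1$,
\begin{equation}\label{eqsob}
\|f\|_{\dot W^{\alpha,p}(\Omega)}=\|D^\alpha f\|_{L^p(\Omega)},\qquad D^\alpha f(z)^2=\int_\Omega\frac{|f(z)-f(w)|^2}{|z-w|^{2+2\alpha}}\,dm(w).
\end{equation}
The norm of $W^{\alpha,p}(\Omega)$ is obtained by adding $\|f\|_{L^p(\Omega)}$. If $\Omega$ is a bounded uniform domain and $\alpha>2/p-1$, then restricting the integral in \eqref{eqsob} to $B(z,d(z)/2)$ gives an equivalent norm. This follows from \cite[Corollary 1]{Se} and \cite{PS}; see the introduction of the arXiv version of \cite{PS}. Finally,
$$\|N\|^p_{\dot B^{\alpha-1/p}_{p,p}(\Gamma)}=\iint_{\Gamma\times\Gamma}\frac{|N(\xi)-N(\xi')|^p}{|\xi-\xi'|^{\alpha p}}\,d\HH^1(\xi)\,d\HH^1(\xi').$$

From now on $0<\alpha\leq1$, $1<p<\infty$ and $\alpha p\geq1$. Note that then $\alpha>2/p-1$. For $g:\DD\to[0,\infty)$ we write
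$$[g]^p=\sum_{Q\in\DD}g(Q)^p\,r_Q^{\kappa},\qquad\kappa=2-\alpha p.$$

\section{Auxiliary lemmas}\label{sec3}

\subsection{About the $\beta$ coefficients}
For a boundary disc $Q=B(\xi,r)$, let $\beta(Q)=\beta(\xi,r)$ be the least $t\in[0,1]$ for which there is a unit vector $\nu$ such that, for $z\in Q$,
\begin{equation}\label{eqbeta}
\nu\cdot(z-\xi)<-tr\ \Rightarrow\ z\in\Omega,\qquad\nu\cdot(z-\xi)>tr\ \Rightarrow\ z\notin\Omega.
\end{equation}
Fix an optimal vector $\nu_Q$ and put $\Pi_Q=\{z:\nu_Q\cdot(z-\xi)<0\}$. If $P\subset Q$ are boundary discs, then
\begin{equation}\label{eqnest}
\beta(P)\leq2\,\frac{r_Q}{r_P}\,\beta(Q),\qquad|\nu_P-\nu_Q|\leq4\,\frac{r_Q}{r_P}\,\beta(Q).
\end{equation}
Indeed, $\nu_Q$ satisfies \eqref{eqbeta} in $P$ with $t=2\beta(Q)r_Q/r_P$. Then so does $\nu_P$, and the second inequality follows by looking at the radius of $P$ in the direction $\nu_P-\nu_Q$. Summing \eqref{eqnest} over concentric discs, we see that if $a>0$ and $\beta(\xi,\rho)\leq\ve(\rho/r)^a$ for all $\rho\geq r$, then
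\begin{equation}\label{eqstrip}
\dist(z,\partial\Pi_Q)\lesssim\ve r\,\bigl(1+|z-\xi|/r\bigr)^{1+a}\qquad\text{for }z\in\Gamma\cup(\Omega\triangle\Pi_Q).
\end{equation}

Let $\Omega$ be admissible. By (P2), for $r_Q\leq1$ our coefficient is comparable to that of Jones:
\begin{equation}\label{eqjones}
\beta(Q)\approx\inf_{L\text{ line}}\ \sup_{\xi\in\Gamma\cap Q}\frac{\dist(\xi,L)}{r_Q}.
\end{equation}
The next lemma is a version of Dorronsoro's theorem \cite{Do}.

\begin{lemma}\label{lembesov}
Let $\Omega$ be admissible, and either Lipschitz or bounded by a chord arc curve. If $\alpha p>1$, then $\|N\|_{\dot B^{\alpha-1/p}_{p,p}(\Gamma)}\approx[\beta]+1$. In the second case the constants also depend on the chord arc constant.
\end{lemma}

\begin{proof}
Since $\int_\Gamma N\,d\HH^1=0$, the seminorm of $N$ is $\gtrsim1$. If $r_Q$ is small, then $\Gamma\cap Q$ lies in an arc $\Gamma_Q$ of length $\approx r_Q$. Its arc length parameterization differs from an affine map by at most $\int_{\Gamma_Q}|N-N_Q|\,d\HH^1$, where $N_Q$ is the mean of $N$ on $\Gamma_Q$. So, by \eqref{eqjones},
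$$\beta(Q)^pr_Q^\kappa\lesssim r_Q^{-\alpha p}\iint_{\Gamma_Q\times\Gamma_Q}|N(\xi)-N(\xi')|^p\,d\HH^1\,d\HH^1.$$
Summing over $Q$ gives one inequality.

Conversely, $\nu_{B(\xi,r)}\to N(\xi)$ as $r\to0$, for a.e.\ $\xi$. Hence, by \eqref{eqnest},
$$|N(\xi)-N(\xi')|\lesssim\sum_{j\geq k}\bigl(\beta(\xi,2^{-j})+\beta(\xi',2^{-j})\bigr)\qquad\text{if }|\xi-\xi'|\leq2^{-k-1}.$$
As $\alpha p>1$, Hardy's inequality shows that the $p$-th power of the seminorm is at most a constant times
\begin{multline*}
1+\int_\Gamma\sum_{k\geq1}2^{k(\alpha p-1)}\Bigl(\sum_{j\geq k}\beta(\xi,2^{-j})\Bigr)^pd\HH^1\\
\lesssim1+\sum_{j\geq1}2^{j(\alpha p-1)}\int_\Gamma\beta(\xi,2^{-j})^p\,d\HH^1\lesssim1+[\beta]^p.\qedhere
\end{multline*}
\end{proof}

We also need a slowly varying majorant of $\beta$. Since $\kappa\leq1<p$ and $p+\kappa\geq2>s$, we can fix $0<a<1$ with $ap>\kappa$ and $ap+\kappa>s$. For boundary discs $Q,P$, put $D(Q,P)=r_Q+r_P+|\xi_Q-\xi_P|$ and
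$$w(Q,P)=\Bigl(\frac{r_Q\,r_P}{D(Q,P)^2}\Bigr)^a,\qquad\beta^*(Q)=\sup_Pw(Q,P)\,\beta(P).$$
Clearly $\beta\leq4\beta^*\leq4$. From $D(Q,P')\leq2D(Q,P)D(P,P')/r_P$ we get $w(Q,P)w(P,P')\leq4w(Q,P')$, and so
\begin{equation}\label{eqslow}
w(Q,P)\,\beta^*(P)\leq4\beta^*(Q).
\end{equation}

\begin{lemma}\label{lemschur}
Let $\Omega$ be admissible. For $g:\DD\to[0,\infty)$, set $Wg(Q)=r_Q^a+\sup_{P\in\DD}w(Q,P)g(P)$. Then $[Wg]\lesssim[g]+1$. In particular, $[\beta^*]\lesssim[\beta]+1$.
\end{lemma}

\begin{proof}
Fix $P\in\DD$ and $i,j\geq0$. By (P3) there are $O(2^{js})$ discs $Q\in\DD$ with $D(Q,P)\approx2^ir_P\approx2^jr_Q$. Thus
$$\sum_{Q\in\DD}w(Q,P)^pr_Q^\kappa\lesssim\sum_{i,j\geq0}2^{js}\,2^{-(i+j)ap}\,2^{(i-j)\kappa}r_P^\kappa\lesssim r_P^\kappa.$$
Likewise $\sum_{Q\in\DD}r_Q^{ap+\kappa}\lesssim1$. Bounding the supremum by the $\ell^p$ norm proves the first claim. For the second, $\beta^*\lesssim W\beta$ by \eqref{eqnest} and because $w(Q,P)\leq r_Q^a$ when $r_P\geq1$.
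\end{proof}

\subsection{About the function $T\chi_\Omega$}
If $\Omega$ is bounded, the cancellation of $K$ on circles gives
\begin{equation}\label{eqgrad}
\nabla T\chi_\Omega(z)=-\int_{\Omega^c}\nabla K(z-w)\,dm(w),\qquad z\in\Omega.
\end{equation}
For unbounded domains the same formula defines $T\chi_\Omega$ modulo constants. If $\Omega$ is a half plane, the right side vanishes. Indeed, as $K$ is even and has mean zero, its integral over any line missing $0$ is zero.

Write $f=T\chi_\Omega$. For a boundary disc $Q$ and $n\geq1$, set
$$\omega_n(Q)=\sup_\Delta\frac1{m(\Delta)}\int_\Delta|f-f_\Delta|\,dm.$$
Here $f_\Delta$ is the mean of $f$ on $\Delta$, and $\Delta$ runs over the discs of radius at least $r_Q/n$ with $2\Delta\subset\Omega\cap nQ$.

\begin{lemma}\label{lemeasy}
Let $\Omega$ be admissible, and let $X$ be either $\|f\|_{\dot W^{\alpha,p}(\Omega)}$ or $\|d^{1-\alpha}\nabla f\|_{L^p(\Omega)}$. Then
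$$[\omega_n]\leq C_nX\qquad\text{and}\qquad X\lesssim[\beta]+1.$$
\end{lemma}

\begin{proof}
The discs $\Delta$ above lie in $U_Q=\{z\in\Omega\cap nQ:d(z)\geq r_Q/n\}$. For fixed $n$, we have $d\approx r_Q$ on $U_Q$, and the sets $U_Q$, $Q\in\DD$, have bounded overlap. The quantity $\omega_n(Q)^pr_Q^\kappa$ is at most $C_n\int_{U_Q}|d^{1-\alpha}\nabla f|^p\,dm$, by Poincar\'e's inequality. If $\alpha<1$, it is also at most $C_n\int_{U_Q}(D^\alpha f)^p\,dm$, by H\"older's inequality. This gives the first estimate.

For the second one we compare with half planes, as in \cite{CT}. Given $z\in\Omega$, let $Q_z=B(\xi,2d(z))$, where $\xi\in\Gamma$ is closest to $z$. We claim that
\begin{equation}\label{eqpoint}
d(z)\,|\nabla f(z)|\lesssim\beta^*(Q_z).
\end{equation}
This is clear from \eqref{eqgrad} if $\beta(Q_z)>1/4$. Otherwise $B(z,d(z)/2)\subset\Pi_{Q_z}$, and so $|\nabla f(z)|\lesssim\int_{\Omega\triangle\Pi_{Q_z}}|z-w|^{-3}\,dm(w)$. By \eqref{eqstrip}, the part of $\Omega\triangle\Pi_{Q_z}$ in $2^kQ_z$ has area $\lesssim2^{k(2+a)}\beta^*(Q_z)d(z)^2$. Since $a<1$, \eqref{eqpoint} follows.

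By \eqref{eqslow}, the same bound holds for $d(z)\sup_{B(z,d(z)/2)}|\nabla f|$. We now use the equivalent norm described after \eqref{eqsob} and the bound $\|f\|_{L^p}\lesssim1$, and get $X\lesssim[\beta^*]+1\lesssim[\beta]+1$.
\end{proof}

\subsection{About the Cauchy integral}
The point of the next lemma is that the dependence on $L$ is polynomial. Its central step is related to the results of Peller and Khrushchev \cite{PK} on unimodular functions. We use classical facts about $BMO$ and the Smirnov class from \cite{Ga}, and about Lipschitz graphs from \cite{Ke} and \cite{CMM}.

\begin{lemma}\label{lemcauchy}
Let $A$ be $L$-Lipschitz with $L\geq1$, let $\zeta(u)=u+iA(u)$, and let $w_0$ lie above the graph of $A$. Put
$$F(w)=\frac1{2\pi i}\int_\R\Bigl(\frac1{\zeta(u)-w}-\frac1{\zeta(u)-w_0}\Bigr)du,$$
and let $F_+(u)$ be the nontangential limit of $F$ at $\zeta(u)$ from above. Then, with an absolute constant,
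$$\|F_+\|_{BMO(\R)}\gtrsim L^{-4}\min\bigl(1,\|A'\|_{BMO(\R)}\bigr).$$
\end{lemma}

\begin{proof}
Set $\eta=L\|F_+\|_{BMO}$. We may assume that $L\eta$ is smaller than a suitable absolute constant. Let $\vartheta=\arctan A'$, so that $|2\vartheta|\leq\pi-1/L$. If $F_-$ is the limit from below, Plemelj's formula gives
\begin{equation}\label{eqplem}
2F_+-2F_--1=\frac2{1+iA'}-1=e^{-2i\vartheta}.
\end{equation}

Let $\phi$ map the lower half plane conformally onto the region below the graph, fixing $\infty$. Then $|\arg\phi'|\leq\arctan L$. On $\R$, the function $\psi=\real\phi$ is increasing and locally absolutely continuous, and $\arg\phi'=\vartheta\circ\psi$ a.e. The functions $\real\phi'$ and $\real(1/\phi')$ are positive and harmonic, and their product lies between $(1+L^2)^{-1}$ and $1$. The mean of a positive harmonic function over an interval $I$ is at most a constant times its value at distance $|I|$ below the center of $I$. Hence
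$$\frac1{|I|}\int_I\psi'\cdot\frac1{|I|}\int_I\frac1{\psi'}\lesssim L^2.$$
By the Cauchy--Schwarz and John--Nirenberg inequalities, it follows that $\|F_+\circ\psi\|_{BMO}\lesssim\eta$. By Fefferman's theorem, $F_+\circ\psi=e_1+e_2$, where $\|e_1\|_\infty\lesssim\eta$ and $e_2$ belongs to $BMOA$ of the lower half plane.

The function $F(w)/(w-w_0)$ is the Cauchy integral of an $L^2$ function on the graph, so $(F\circ\phi)\sqrt{\phi'}/(\phi-w_0)\in H^2$. Both $\phi'$ and $\phi-w_0$ have bounded argument, and thus they are outer. Therefore $g=2e_2-2F\circ\phi-1$ is in the Smirnov class. By \eqref{eqplem}, its boundary values are $e^{-2i\vartheta\circ\psi}-2e_1$. So $g$ is bounded, with boundary values in
$$\bigl\{e^v:|\real v|\leq C\eta,\ |\imag v|\leq\pi-1/(2L)\bigr\}.$$
This compact set has connected complement. Hence it is polynomially convex and contains all the values of $g$. Then $\log g$ is a bounded analytic function whose real part is $O(\eta)$, and so $\|\arg g\|_{BMO}\lesssim\eta$. As $|\arg g+2\vartheta\circ\psi|\lesssim\eta$, we obtain $\|\vartheta\circ\psi\|_{BMO}\lesssim\eta$.

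Taking conjugate functions, $\|\log|\phi'|\|_{BMO}\lesssim\eta$. By John--Nirenberg, the $L^2$ and $L^1$ means of $|\phi'|$ on any interval $I$ are then comparable. If $\vartheta_I$ is the mean of $\vartheta\circ\psi$ on $I$, we deduce that
$$\int_{\psi(I)}|\vartheta-\vartheta_I|\leq\int_I|\vartheta\circ\psi-\vartheta_I|\,|\phi'|\lesssim\eta\int_I|\phi'|\lesssim L\eta\,|\psi(I)|.$$
The tangent is $2L^2$-Lipschitz on $[-\arctan L,\arctan L]$, so $\|A'\|_{BMO}\lesssim L^3\eta$.
\end{proof}

\section{The main lemma and the proof of Theorem \ref{teoglob}}\label{sec4}

Considering real and imaginary parts, we may assume that $K$ is real. Let $\EE$ be the space of smooth complex functions on the circle $\widehat\R=\R\cup\{\infty\}$ which vanish at $\infty$. For $\lambda\in\EE$, the kernel
$$k_\lambda(x,y)=\frac1x\,\lambda\Bigl(\frac yx\Bigr)$$
is odd, homogeneous of degree $-1$ and smooth away from $0$. Let $|\lambda|_n$ be the $\CC^n$ norm of $k_\lambda$ on the unit circle. We define a vector field on $\Omega$ by
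\begin{equation}\label{eqG}
G\lambda(z)=-\int_{\Omega^c}\nabla\partial_yk_\lambda(z-w)\,dm(w),\qquad\text{so that}\quad|G\lambda(z)|\lesssim\frac{|\lambda|_2}{d(z)}.
\end{equation}
The function
$$\Lambda(t)=\int_{-\infty}^tK(1,v)\,dv$$
belongs to $\EE$, because $\int_\R K(1,v)\,dv=0$ and $K(1,v)=v^{-2}K(1/v,1)$. Moreover $\partial_yk_\Lambda=K$. Thus $G\Lambda=\nabla T\chi_\Omega$.

In the rest of this section $\Omega$ is given by \eqref{eqspec}, with $A(0)=0$, and constants may depend on $A$ and $K$. We put $\gamma(u)=(u,A(u))$ and $g_b(u)=A(u)-bu$. We call $b\in\R$ a \emph{cap slope} if
\begin{equation}\label{eqcap}
g_b(u_0)>\max\bigl(g_b(u_1),g_b(u_2)\bigr)\qquad\text{for some }u_1<u_0<u_2.
\end{equation}
The cap slopes form an open set. If $b$ is not one of them, every line of slope $b$ meets $\Omega$ in an interval. We also set
$$j_-=\limsup_{u\to-\infty}\frac{A(u)}u,\qquad j_+=\liminf_{u\to+\infty}\frac{A(u)}u,\qquad J=\{b:j_-<b<j_+\}.$$
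The interval $J$ may be empty.

\begin{lemma}[{\bf Main Lemma}]\label{mainlemma}
Suppose that $G\Lambda=0$ and that $A$ is not affine. Then $G[\Lambda(t)/(t-c)]=0$ for every $c\in\UH$. Moreover, $\Lambda$ vanishes on $\R\setminus J$ and at every cap slope.
\end{lemma}

Let us first see how the classification follows.

\begin{proof}[\bf Proof of Theorem \ref{teoglob}]
Let $J'\subset J$ be an open interval containing no cap slope. For $z\in\Omega$ and $t\in J'$, the set $\{v:z+v(1,t)\in\Omega\}$ is a bounded interval $(-r_-,r_+)$. Put $\Theta(z,t)=r_-r_+$. For $\lambda\in\CC_c^\infty(J')$, the support of $\partial_yk_\lambda(z-\cdot)$ meets $\Omega$ in a bounded set. Integrating the kernel $\partial_yk_\lambda=x^{-2}\lambda'(y/x)$ over $\Omega$ in the coordinates $w=z+v(1,t)$ and using \eqref{eqgrad}, we get
\begin{equation}\label{eqchord}
G\lambda(z)=\nabla_z\int\lambda'(t)\log\Theta(z,t)\,dt.
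\end{equation}

Suppose that \eqref{eqhyp} holds and that $K$ vanishes on $\{y>\mu x+\tau|x|\}$. Then $j_\pm=\mu\pm\tau$, there are no cap slopes, and $\Lambda$ vanishes outside $J$. Restricting $q=(y-j_-x)(y-j_+x)-h^2$ to a line and multiplying the two roots, we find
$$\Theta(z,t)=\frac{q(z)}{(t-j_-)(j_+-t)}.$$
So $G\lambda=0$ for all $\lambda\in\CC^\infty_c(J)$, and $G\Lambda=0$ by approximation.

Conversely, suppose that $G\Lambda=0$ and that $A$ is not affine. Choose an open interval $J'$ on which $\Lambda$ has no zeros. By the Main Lemma, $J'\subset J$ and $J'$ contains no cap slope. The functions $1/(t-c)$, $c\in\UH$, span a dense subspace of $\CC^2(\overline J)$, and $\Lambda$ is supported in $\overline J$. Hence $G[\Lambda\psi]=0$ for all smooth $\psi$, and in particular $G\lambda=0$ for all $\lambda\in\CC_c^\infty(J')$. Fix $z_0\in\Omega$. By \eqref{eqchord}, for each $z\in\Omega$ there is a number $q(z)>0$ such that
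\begin{equation}\label{eqprod}
\Theta(z,t)=q(z)\,\Theta(z_0,t)\qquad\text{for a.e. }t\in J'.
\end{equation}

For all $t\in J'$ outside a countable set, $g_t$ is constant on no interval, and so it first decreases strictly and then increases strictly. For such $t$, the function $\Theta$ is continuous at $(z,t)$, and therefore \eqref{eqprod} holds for every $z$. Thus $q$ is continuous, and on each chord of $\Omega$ of slope $t$ it is a quadratic polynomial which vanishes at both ends. Then $(\partial_x+t\partial_y)^3q=0$ in the sense of distributions for infinitely many $t$. It follows that $q$ is a nonzero polynomial of degree at most $2$ which vanishes on $\Gamma$. A Lipschitz graph over $\R$ which lies in a conic and has $j_-<j_+$ is of the form \eqref{eqhyp}, after a translation. Finally, $K(1,t)=\Lambda'(t)=0$ for $t\notin J$, which is the required condition on $K$.
\end{proof}

We turn to the Main Lemma, and assume its hypotheses until the end of the section. For $c\in\UH$ we always write $c=b+i\ve$, and we set
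$$\varrho(c)=\frac{1+|c|^2}\ve,\qquad\Phi(c)=G\Bigl[\frac1{t-c}\Bigr],\qquad\Psi(c)=G\Bigl[\frac{\Lambda(t)}{t-c}\Bigr].$$
At each point of $\Omega$, both $\Phi(c)$ and $\Psi(c)$ depend holomorphically on $c$. The kernel associated with $\lambda(t)/(t-c)$ is $\lambda(y/x)/(y-cx)$, and $|y-cx|\geq\ve(1+|c|^2)^{-1/2}$ on the unit circle. Hence
\begin{equation}\label{eqres}
|\lambda/(t-c)|_n\lesssim\varrho(c)^{n+1},
\end{equation}
uniformly for $\lambda$ in bounded subsets of $\CC^\infty(\widehat\R)$.

Fix $z_0\in\Omega$ and put
$$V\lambda(z)=\int_\R\bigl(k_\lambda(z-\gamma(u))-k_\lambda(z_0-\gamma(u))\bigr)\,du,\qquad z\in\Omega.$$
Integration along vertical lines in \eqref{eqG} shows that $G\lambda=\nabla V\lambda$. So $G\lambda=0$ if and only if $V\lambda=0$. Singular integrals with smooth odd kernels are bounded in $L^2$ on Lipschitz graphs, and thus from $L^\infty$ to $BMO$, and they satisfy the usual jump relations \cite{CMM}, \cite{CDM}, \cite{HMT}. Consequently $V\lambda$ has nontangential limits a.e. If $\|V\lambda\|_*$ is the $BMO(\R)$ norm of these limits, then
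\begin{equation}\label{eqcmm}
\|V\lambda\|_*\lesssim|\lambda|_{n_1}
\end{equation}
for some fixed integer $n_1$.

In the opposite direction, the linear map $z\mapsto w=x+i(y-bx)/\ve$ sends $\Gamma$ to the graph of $g_b/\ve$, and $y-cx=-i\ve w$. So $V[1/(t-c)](z)=(2\pi/\ve)F(w)$, with $F$ as in Lemma \ref{lemcauchy} for that graph. Its Lipschitz constant is $\lesssim\varrho(c)$. Since $\|A'\|_{BMO}>0$ and $\ve\leq\varrho(c)$, that lemma gives
\begin{equation}\label{eqlower}
\bigl\|V[1/(t-c)]\bigr\|_*\gtrsim\varrho(c)^{-6}.
\end{equation}

Let $b_-$ and $b_+$ be the essential infimum and supremum of $A'$.

\begin{lemma}\label{lemM}
There is a holomorphic function $M$ in $\UH$ with $\Psi(c)=M(c)\Phi(c)$ and $|M(c)|\lesssim\varrho(c)^{n_1+7}$. For each real $b_0\notin[b_-,b_+]$, we have $M(c)\to\Lambda(b_0)$ as $c\to b_0$.
\end{lemma}

\begin{proof}
For $b\in\R$ and $\lambda\in\EE$, let $S_b\lambda(t)=(\lambda(t)-\lambda(b))/(t-b)$, which belongs to $\EE$. A direct computation gives $(\partial_x+b\partial_y)k_{S_b\lambda}=-\partial_yk_\lambda$. Therefore
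\begin{equation}\label{eqshift}
(\partial_x+b\partial_y)\,G[S_b\lambda]=-\partial_yG\lambda.
\end{equation}
If $G\lambda=0$, then $G[S_b\lambda]$ is constant on every segment of slope $b$ in $\Omega$. If moreover $b\notin[b_-,b_+]$, then each point of $\Omega$ is the origin of a ray of slope $b$ in $\Omega$ along which $d\to\infty$. So $G[S_b\lambda]=0$, by \eqref{eqG}. Writing $\Lambda_j=S_b^j\Lambda$, we conclude that
\begin{equation}\label{eqall}
G\Lambda_j=0\qquad\text{for all }j\geq0,\text{ if }b\notin[b_-,b_+].
\end{equation}

For any $c=b+i\ve\in\UH$, let $P_n(c)=\sum_{j<n}\Lambda_j(b)(i\ve)^j$. By induction on $n$,
\begin{equation}\label{eqtaylor}
\frac{\Lambda(t)-P_n(c)}{t-c}=\sum_{j=1}^n(i\ve)^{j-1}\Lambda_j(t)+(i\ve)^n\,\frac{\Lambda_n(t)}{t-c}.
\end{equation}
Each $\Lambda_j$ is bounded in $\CC^\infty(\widehat\R)$, locally uniformly in $b$.

Let $b$ range over a compact interval disjoint from $[b_-,b_+]$. By \eqref{eqres}, \eqref{eqall} and \eqref{eqtaylor}, at each point of $\Omega$ we have $\Psi-P_7\Phi=O(\ve^4)$ and $\Phi=O(\ve^{-3})$. For $i=1,2$, let $\Phi_i(c)$ and $\Psi_i(c)$ be obtained by evaluating one component at one point of $\Omega$. Then the holomorphic function $\Psi_1\Phi_2-\Psi_2\Phi_1$ is $O(\ve)$ near an interval of $\R$, and so it vanishes identically. By \eqref{eqlower}, for each $c$ we can choose the evaluation so that $\Phi_1(c)\neq0$. Hence the quotients $\Psi_1/\Phi_1$ define a holomorphic function $M$ with $\Psi=M\Phi$.

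Now $V[\Lambda/(t-c)]=M(c)V[1/(t-c)]$, and the bound for $M$ follows from \eqref{eqres}, \eqref{eqcmm} and \eqref{eqlower}. Near $b_0\notin[b_-,b_+]$, the same estimates together with \eqref{eqall} and \eqref{eqtaylor} give $|M(c)-P_n(c)|\lesssim\ve^{n-n_1-7}$. We take $n=n_1+8$ and note that $P_n(c)\to\Lambda(b_0)$.
\end{proof}

At a cap slope we reach the same conclusion for a different reason: $\Phi$ blows up there.

\begin{lemma}\label{lemcap}
If $b_0$ is a cap slope, then $M(c)\to\Lambda(b_0)$ as $c\to b_0$.
\end{lemma}

\begin{proof}
By \eqref{eqres} and \eqref{eqtaylor} with $n=3$, we have $|M(c)-P_3(c)|\,|\Phi(c)(z)|\lesssim1/d(z)$ for $c$ near $b_0$. If the lemma fails, then $|\Phi(c)(z)|\lesssim1/d(z)$ along a sequence $c\to b_0$. We restrict $c$ to that sequence.

Take $u_1,u_2$ as in \eqref{eqcap} for $b_0$, and let $v_0=\max_{[u_1,u_2]}g_{b_0}$. For $v$ in a small interval $U$ around $v_0$ and $b$ near $b_0$, the points $(u_l,v+bu_l)$, $l=1,2$, stay in a compact subset of $\Omega$. The second component of $-\Phi(c)$ at these points is
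$$F_l(v)=\int_\R\frac{du}{(v-w_l(u))^2},\qquad w_l(u)=g_b(u)+i\ve(u_l-u).$$
So $F_1$ and $F_2$ are bounded on $U$, uniformly in $c$.

Given $\vphi\in\CC^\infty_c(U)$, put $E(w)=\int\vphi(v)(v-w)^{-2}\,dv$ for $w\notin\R$. This function is smooth up to the boundary in each half plane, $|E''(w)|\leq C_\vphi(1+|w|)^{-4}$, and $E(v+i0)-E(v-i0)=2\pi i\vphi'(v)$. With $\ell=u_2-u_1$ we have $w_2=w_1+i\ve\ell$, and by Fubini's theorem
\begin{equation}\label{eqtest}
\int\vphi\,(F_2-F_1)\,dv-i\ve\ell\int\vphi'F_1\,dv=\int_\R\bigl(E(w_2)-E(w_1)-i\ve\ell E'(w_1)\bigr)\,du.
\end{equation}
For $u\notin[u_1,u_2]$, the points $w_1$ and $w_2$ lie in the same half plane. The last integrand is then at most $C_\vphi\ve^2(1+\ve\dist(u,[u_1,u_2]))^{-4}$ in modulus, so these $u$ contribute $O(\ve)$. For $u\in(u_1,u_2)$ we have $\imag w_1<0<\imag w_2$, and the integrand tends boundedly to $2\pi i\vphi'(g_{b_0}(u))$. Letting $c\to b_0$ in \eqref{eqtest}, we obtain
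$$\Bigl|\int_{u_1}^{u_2}\vphi'(g_{b_0}(u))\,du\Bigr|\leq C\|\vphi\|_{L^1},$$
with $C$ independent of $\vphi$.

For small $r>0$, choose $\vphi$ with $\|\vphi\|_{L^1}\lesssim r^2$, $\vphi'\geq0$ on $(-\infty,v_0]$ and $\vphi'=1$ on $[v_0-r,v_0]$. We find that $\{u\in[u_1,u_2]:g_{b_0}(u)\geq v_0-r\}$ has length $O(r^2)$. But its length is $\gtrsim r$, because $g_{b_0}$ is Lipschitz. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemJ}
The function $M$ extends continuously to $J$, with real values.
\end{lemma}

\begin{proof}
Let $\lambda\in\EE$ and $\rho>1$. Splitting the integral at $|u|=1$ and $|u|=\rho$, and using the homogeneity and oddness of $k_\lambda$, we get
$$V\lambda(0,\rho)-V\lambda(0,1)=\int_{1<|u|<\rho}\lambda\Bigl(\frac{A(u)}u\Bigr)\frac{du}u+O(|\lambda|_1).$$
Consider the images under $u\mapsto A(u)/u$ of the probability measures $du/(|u|\log\rho)$ on $1<\pm u<\rho$. Along some sequence $\rho\to\infty$ they converge weakly to probability measures $\sigma_+$ on $[j_+,b_+]$ and $\sigma_-$ on $[b_-,j_-]$. Thus $G\lambda=0$ implies $\int\lambda\,d\sigma_+=\int\lambda\,d\sigma_-$. Applying this to $\lambda=(\Lambda-M(c))/(t-c)$ gives
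$$M(c)\Bigl(\int\frac{d\sigma_+(t)}{t-c}+\int\frac{d\sigma_-(t)}{c-t}\Bigr)=\int\frac{\Lambda(t)\,d\sigma_+(t)}{t-c}+\int\frac{\Lambda(t)\,d\sigma_-(t)}{c-t}.$$
All four integrals are analytic across $J$ and real on $J$, and the two on the left are positive there.
\end{proof}

\begin{proof}[\bf Proof of the Main Lemma \ref{mainlemma}]
Let $b\in(b_-,b_+)$, and suppose that $b$ is not a cap slope. The function $g_b$ is not monotone, so $g_b(u)<g_b(u')$ for some $u<u'$. Since \eqref{eqcap} fails, $g_b\geq g_b(u')$ on $[u',\infty)$, and thus $b\leq j_+$. Symmetrically, $b\geq j_-$.

It follows that Lemmas \ref{lemM}, \ref{lemcap} and \ref{lemJ} cover every point of $\widehat\R$ outside $Z=\{b_-,b_+,j_-,j_+,\infty\}$. By Schwarz reflection, $M$ extends holomorphically to the complement of $Z$ in the sphere, and $M=\Lambda$ on $\R\setminus(J\cup Z)$.

Near a finite point $c_0\in Z$ we have $|M(c)|\lesssim|\imag c|^{-n}$, with $n=n_1+7$. The submean inequality for $|M|^{1/(2n)}$ on $B(c,|c-c_0|/2)$ then gives $|M(c)|\lesssim|c-c_0|^{-n}$. So $c_0$ is at worst a pole. The same holds at $\infty$, because $\varrho(-1/c)=\varrho(c)$. But every point of $Z$ is a limit of real points at which $M$ equals the bounded function $\Lambda$. Hence all the singularities are removable, and $M$ is constant. As $\Lambda(\infty)=0$, we get $M=0$. Thus $\Psi=0$ and $\Lambda=0$ outside $J$. By Lemma \ref{lemcap}, $\Lambda$ also vanishes at the cap slopes.
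\end{proof}

\section{The proof of Theorem \ref{teolip}}\label{sec5}

Fix $K$ and a character. We say that we are in the \emph{rigid case} if every limit domain $\Omega_\infty$ (see Subsection \ref{subadm}) on which $T\chi_{\Omega_\infty}$ is constant is a half plane. We will prove the following.

\begin{lemma}\label{lemest}
Let $\Omega$ be admissible and $\alpha p\geq1$. Suppose either that we are in the rigid case, or that $\Omega$ is Lipschitz and $\alpha p<2$. Then
$$[\beta]+1\approx\|T\chi_\Omega\|_{\dot W^{\alpha,p}(\Omega)}+1\approx\|d^{1-\alpha}\nabla T\chi_\Omega\|_{L^p(\Omega)}+1,$$
with constants depending on $K,\alpha,p$ and the character.
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{teolip}]
If \eqref{eqhyp} holds with $\|A'\|_\infty\leq\delta$, then the sector $\{y>\mu x+\tau|x|\}$ contains $\{y>\delta|x|\}$, whose aperture is $2\operatorname{arccot}\delta$. So Theorem \ref{teoglob}, applied to the rotations of $K$, shows that we are in the rigid case when $\delta<\cot(\theta_K/2)$. Part (a) now follows from Lemmas \ref{lemest} and \ref{lembesov}.

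For (b), let $\Sigma$ be a sector of aperture $\theta_K>0$ on which $K$ vanishes. Take a bounded convex domain $\Omega$ which agrees with $\Sigma$ near $0$ and has $\CC^\infty$ boundary elsewhere. It is $(\delta,R)$-Lipschitz for small $R$. Since $N$ has a jump and $\alpha p\geq2$, we have $N\notin B^{\alpha-1/p}_{p,p}(\Gamma)$. By Theorem \ref{teoglob}, $\nabla T\chi_\Sigma=0$ in $\Sigma$, and so $\nabla T\chi_\Omega$ is bounded in $\Omega$ near $0$. Away from $0$ we have $\beta^*(Q)\lesssim r_Q^a$, so \eqref{eqpoint} gives $|\nabla T\chi_\Omega|\lesssim d^{a-1}$. Here $a<1$ can be taken as close to $1$ as we like. Therefore $T\chi_\Omega\in W^{\alpha,p}(\Omega)$.
\end{proof}

For Lemma \ref{lemest} we treat separately the discs where $\beta$ is small and those where it is not. The first kind requires no assumption on the even kernel.

\begin{lemma}\label{lemflat}
Given $C_0$, there is $n_0$ such that, for every admissible domain and every boundary disc $Q$,
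$$\beta(Q)\leq1/n_0\ \text{ and }\ \beta^*(Q)\leq C_0\beta(Q)\quad\Longrightarrow\quad\beta(Q)\leq n_0\,\omega_{n_0}(Q).$$
\end{lemma}

\begin{proof}
Otherwise there are domains $\Omega_n$ and discs $Q$ with $\ve_n:=\beta(Q)\leq1/n$, $\beta^*(Q)\leq C_0\ve_n$ and $\omega_n(Q)<\ve_n/n$. After a similarity, $Q=B(0,1)$ and $\Pi_Q=\UH$. This replaces $K$ by rotated kernels $K_n$, with operators $T_n$. Along a subsequence they converge smoothly to a rotation of $K$, which we still call $K$.

The bound on $\beta^*$ says that $\beta(\xi,r)\lesssim\ve_n(1+r+|\xi|)^{2a}r^{-a}$. So \eqref{eqstrip} gives
\begin{equation}\label{eqheight}
|y|\lesssim\ve_n(1+|z|)^{1+a}\qquad\text{for }z=(x,y)\in\partial\Omega_n\cup(\Omega_n\triangle\UH).
\end{equation}
Also, by \eqref{eqnest}, $|\nu_{B(\xi,r)}-\nu_Q|\leq C_\rho\ve_nr^{-a}$ when $|\xi|\leq\rho$ and $r\leq4\rho$. Taking $r=2|\xi-\xi'|$, we deduce that
$$|\imag(\xi-\xi')|\leq C_\rho\,\ve_n|\xi-\xi'|^{1-a}\qquad\text{for }\xi,\xi'\in\partial\Omega_n\cap B(0,\rho).$$
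By \eqref{eqheight}, for large $n$ each segment $\{x\}\times[-1,1]$ with $|x|\leq\rho$ meets $\partial\Omega_n$. Hence, along a subsequence and for every $\rho$, the sets
$$\{(x,y/\ve_n):(x,y)\in\partial\Omega_n,\ |x|\leq\rho,\ |y|\leq1\}$$
converge to the graph over $[-\rho,\rho]$ of a continuous function $h:\R\to\R$. It satisfies $h(0)=0$ and $|h(x)|\lesssim(1+|x|)^{1+a}$. On bounded sets,
\begin{equation}\label{eqtrap}
\{y>\ve_n(h(x)+o(1))\}\subset\Omega_n\subset\{y>\ve_n(h(x)-o(1))\}.
\end{equation}

By \eqref{eqgrad} and \eqref{eqtrap}, locally uniformly for $z=(x,y)\in\UH$,
\begin{align*}
\frac{\nabla T_n\chi_{\Omega_n}(z)}{\ve_n}&=\int\nabla K_n(z-w)\,\frac{\chi_{\Omega_n}(w)-\chi_\UH(w)}{\ve_n}\,dm(w)\\
&\longrightarrow-\int_\R\nabla K(x-u,y)\,h(u)\,du.
\end{align*}
Here we used that the region $|w|>\rho$ contributes $O(\rho^{a-1})$, by \eqref{eqheight}. Since $\omega_n(Q)/\ve_n\to0$, the limit is zero. So $k_y*h=0$ for all $y>0$, where $k_y=\partial_xK(\cdot,y)$.

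We have $\widehat{k_y}(\eta)=y^{-2}\,\widehat{k_1}(y\eta)$. The function $\widehat{k_1}$ is smooth away from $0$, and it is nonzero at some $\eta_0\neq0$. Any Schwartz function with spectrum close enough to $\eta_0/y$ is the convolution of $k_y$ with a Schwartz function. Thus $\widehat h$ vanishes on the open half line containing $\eta_0$. As $h$ is real, $\widehat h$ is supported at $0$. So $h$ is a polynomial, and by its growth it is linear. Then \eqref{eqtrap} gives $\beta(Q)=o(\ve_n)$, a contradiction.
\end{proof}

\begin{lemma}\label{lemcount}
Under the assumptions of Lemma \ref{lemest}, for every $\ve>0$ there are $n$ and $C$ such that $[\chi_{\{\beta>\ve\}}]\leq C([\omega_n]+1)$.
\end{lemma}

\begin{proof}
Call $Q$ \emph{$n$-quiet} if $r_Q\leq1/n$ and $\omega_n(Q)\leq1/n$. The sum of $r_Q^\kappa$ over the discs of $\DD$ which are not $n$-quiet is at most $C_n([\omega_n]^p+1)$.

Suppose that we rescale a sequence of $n$-quiet discs, $n\to\infty$, to $B(0,1)$, and pass to a limit domain $\Omega_\infty$. By \eqref{eqgrad} and dominated convergence, $T\chi_{\Omega_\infty}$ is constant in $\Omega_\infty$. Moreover, if $\xi_n\in\partial\Omega_n$ tend to $\xi$, then
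\begin{equation}\label{equsc}
\limsup_n\beta_{\Omega_n}(\xi_n,1)\leq2\beta_{\Omega_\infty}(\xi,2).
\end{equation}
In the rigid case it follows that, for large $n$, every $n$-quiet disc has $\beta\leq\ve$. This proves the lemma in that case.

Now let $\Omega$ be Lipschitz and $\kappa>0$. We may assume that $8\ve\leq\cos(\theta_K/2)$. We claim that there are constants $C_1,H_0$ with the following property. For every $H\geq H_0$ there is $n\geq2H$ such that each $n$-quiet disc $B(\xi,r)$ with $\beta(\xi,r)>\ve$ satisfies
\begin{itemize}
\item[(i)] $\beta(\xi,Hr)>4\ve$;
\item[(ii)] $\beta(\xi',r)\leq\ve$ for all $\xi'\in\Gamma$ with $C_1r\leq|\xi'-\xi|\leq2Hr$.
\end{itemize}
To see this, fix $H$ and consider a limit domain $\Omega_\infty$ of counterexamples. By \eqref{equsc}, $\beta_{\Omega_\infty}(0,2)\geq\ve/2$. So, by Theorem \ref{teoglob}, $\Omega_\infty$ is given by \eqref{eqhyp} in rotated coordinates with origin at some point $o$. In these coordinates $|A''(u)|\leq C(\delta)/|\gamma(u)|$, and thus
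$$\beta_{\Omega_\infty}(\xi,2)\leq C(\delta)/|\xi-o|\qquad\text{for }\xi\in\partial\Omega_\infty.$$
Hence $|o|\lesssim1/\ve$. By \eqref{equsc}, (ii) holds for large $n$ if $C_1=C_1(\ve,\delta)$ is large enough. If (i) failed for infinitely many $n$, then $\overline{\Omega_\infty}$ would contain a set $\{|z|<H,\ \nu\cdot z<-4\ve H\}$. This set is seen from $0$ under the angle $2\arccos(4\ve)>\theta_K$. If $H\geq H_0(\ve,\delta,\theta_K)$, it is also seen from $o$ under an angle larger than $\theta_K$. But $\Omega_\infty$ lies in a sector with vertex $o$ and aperture at most $\theta_K$. The claim follows.

Take $H=2^{l-1}$. Let $N_k$ be the number of discs of $\DD_k$ with $\beta>\ve$, and let $E_k$ be the number of discs of $\DD_k$ which are not $n$-quiet. To an $n$-quiet disc $Q=B(\xi,r)\in\DD_k$ with $\beta(Q)>\ve$ we assign a disc $\widehat Q\in\DD_{k-l}$ containing $B(\xi,Hr)$. Here $k\geq l$, because $n\geq2H$. By (i) and \eqref{eqnest}, $\beta(\widehat Q)>\ve$. By (ii), the discs with the same $\widehat Q$ have their centers within $C_1r$ of each other. So there are at most $C_2$ of them, with $C_2$ independent of $H$. Setting $N_k=0$ for $k<0$, we have
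$$N_k\leq E_k+C_2N_{k-l}.$$
Since $\kappa>0$, we can fix $l$ with $2^{l-1}\geq H_0$ and $C_22^{-l\kappa}\leq1/2$. We multiply by $2^{-k\kappa}$, sum over $0\leq k\leq k_1$, absorb the last term, and let $k_1\to\infty$. This gives $\sum_{k\geq0}2^{-k\kappa}N_k\leq2\sum_{k\geq0}2^{-k\kappa}E_k$, as required.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lemest}]
Let $Q\in\DD$. As $\beta^*(Q)$ is finite, by \eqref{eqnest} there is a dyadic disc $P$ with $\beta^*(Q)\lesssim w(Q,P)\beta(P)$. By \eqref{eqslow}, $\beta^*(P)\leq C_0\beta(P)$, with $C_0$ absolute. If $P\notin\DD$, then $w(Q,P)\beta(P)\leq r_Q^a$. If $P\in\DD$, then Lemma \ref{lemflat} gives $\beta(P)\leq g(P)$, where
$$g=n_0\,\omega_{n_0}+\chi_{\{\beta>1/n_0\}}.$$
In either case $\beta(Q)\lesssim Wg(Q)$. By Lemmas \ref{lemschur} and \ref{lemcount}, $[\beta]\lesssim[\omega_n]+1$ for some $n\geq n_0$. Lemma \ref{lemeasy} completes the proof.
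\end{proof}

\section{Real analytic kernels and quasidisks}\label{sec6}

It remains to show that quasidisks fall under the rigid case when $K$ is analytic. We use the following part of \cite[Theorem II]{CKS}. Let $D$ be open with $0\in\partial D$, and suppose that $\Delta U=\chi_D$ in the plane, $U=|\nabla U|=0$ outside $D$, and $|U(z)|\lesssim1+|z|^2$. If $B(0,\rho)\setminus D$ contains a disc of radius $\approx\rho$ for all large $\rho$, then $U=\frac12\max(x,0)^2$ in suitable coordinates.

\begin{lemma}\label{lemqd}
Let $K$ be a real analytic even kernel and let $\Omega$ be an unbounded quasidisk. If $T\chi_\Omega$ is constant in $\Omega$, then $\Omega$ is a half plane.
\end{lemma}

\begin{proof}
Assume that $0\in\Gamma$. We start with the known case of the Beurling transform, so that $\int_{\Omega^c}(z-w)^{-3}\,dm(w)=0$ for $z\in\Omega$. Let $U$ be a real solution of $\Delta U=\chi_{\Omega^c}$ with $\nabla^2U\in BMO$. In $\Omega$ it is harmonic and $\partial^3U=0$. After subtracting a harmonic quadratic polynomial, $U=0$ in $\Omega$. Since $\Omega\cap B(0,\rho)$ contains a disc of radius $\approx\rho$, the John--Nirenberg inequality bounds the mean of $|\nabla^2U|^4$ on $B(0,\rho)$, uniformly in $\rho$. By Morrey's inequality, $|U(z)|\lesssim|z|^2$. The quoted theorem shows that $\Omega$ is a half plane.

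For general $K$, which we may take real, we define $\Lambda,G,\Phi,\Psi,S_b$ as in Section \ref{sec4}. The formulas \eqref{eqG} and \eqref{eqshift} remain valid. There are discs $B(z_n,2b_0|z_n|)\subset\Omega$ with $z_n\to\infty$ and $b_0>0$ fixed. After a rotation and passing to a subsequence, $z_n/|z_n|\to1$. So, for $|b|<b_0$, every line of slope $b$ contains points of $\Omega$ at which $d$ is arbitrarily large.

Fix such a slope $b$. The field $G[S_b\Lambda]$ is real analytic in $\Omega$, since its kernel is. By \eqref{eqshift}, it is locally a function of $y-bx$. Analytic continuation along paths in $\R$ is single valued and $\Omega$ is connected, so it is globally a function of $y-bx$. By \eqref{eqG}, it vanishes.

The function $\Lambda$ extends holomorphically to an annular neighborhood $\mathcal U$ of $\widehat\R$ in the sphere, and $G[S_c\Lambda]$ is holomorphic in $c\in\mathcal U\setminus\{\infty\}$. Hence it vanishes for all these $c$. That is, $\Psi=\Lambda\Phi$ on $\mathcal U\cap\UH$. So the functions $\Psi_1\Phi_2-\Psi_2\Phi_1$ from the proof of Lemma \ref{lemM} vanish in $\UH$.

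Suppose that $\Omega$ is not a half plane. By the first paragraph, applied to the image of $\Omega$ under $z\mapsto y-cx$, we have $\Phi(c)\not\equiv0$ for every $c\in\UH$. Then the quotients $\Psi_1/\Phi_1$ extend $\Lambda$ holomorphically to $\UH$. As $\Lambda$ is real on $\widehat\R$, it is constant. Thus $K=0$, which is excluded.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoqd}]
Normalize $\diam(\Omega)=1$. By Lemma \ref{lemqd}, Lemma \ref{lemest} applies whenever $\alpha p\geq1$. We keep \eqref{eqjones} in mind.

For $p=2$ and $\alpha=1/2$, we have $[\beta]^2=\sum_{Q\in\DD}\beta(Q)^2r_Q$. Jones' traveling salesman theorem \cite{Jo} states that $1+\sum_{Q\in\DD}\beta(Q)^2r_Q\approx\HH^1(\Gamma)$. This gives (a).

For $p=2$ and $\alpha=1$, we have $[\beta]^2=\sum_{Q\in\DD}\beta(Q)^2$. By Bishop's theorem \cite{Bi}, this sum is finite exactly when $\Gamma$ is a Weil--Petersson curve. This gives (b).

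The first assertion of (c) follows from Lemma \ref{lembesov}. For the second, $[\beta]<\infty$ implies $\beta(\xi,r)\lesssim r^\sigma$, with $\sigma=\alpha-2/p>0$. By \eqref{eqnest}, $\nu_{B(\xi,r)}$ converges as $r\to0$ to a H\"older continuous unit field $N(\xi)$, and $|N(\xi)\cdot(\xi'-\xi)|\lesssim|\xi'-\xi|^{1+\sigma}$ on $\Gamma$. So the Jordan curve $\Gamma$ is locally a $\CC^1$ graph.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
Condition (i) means that $\theta_K=0$. So the equivalence follows from the two parts of Theorem \ref{teolip} and the $T1$ theorem quoted in the introduction. If $K$ is real analytic and $T$ is bounded in $W^{\alpha,p}(\Omega)$ for a quasidisk $\Omega$, then $T\chi_\Omega\in W^{\alpha,p}(\Omega)$. By Theorem \ref{teoqd}(c), $\Omega$ is a Lipschitz domain, and (ii) applies.
\end{proof}

\end{document}
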